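\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of Saari's homographic conjecture\\
for general masses in the planar three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Saari's homographic conjecture, a motion of point masses under
a homogeneous potential $U$ of degree $-\alpha$ keeps its shape whenever the
configurational measure $\mu=\alpha I^{\alpha/2}U$ is constant, $I$ being the
moment of inertia. Fujiwara, Fukuda, Ozaki and Taniguchi established this for
three arbitrary positive masses in the plane, under the Newton potential
($\alpha=1$) and a strong force potential ($\alpha=2$).

We give a short proof of their theorem. It only compares orders of vanishing
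in the equations of motion, and needs no explicit series expansion. The same
argument covers every rational $\alpha$ with $0<\alpha\le 2$.
\end{abstract}

\section{The homographic conjecture and the plan of this paper}
\label{sec:intro}

Let point masses $m_k>0$, with positions $q_k$ and mutual distances
$r_{ij}=|q_i-q_j|$, obey
\begin{equation}
\label{newton}
\ddot q_k=\sum_{j\ne k}\frac{m_j(q_j-q_k)}{r_{jk}^{\alpha+2}},
\qquad \alpha>0 .
\end{equation}
By a \emph{motion} we mean a collision-free solution on an open time interval,
with the centre of mass at the origin. Motions are real analytic in time.
Twice the kinetic energy, the potential function and the moment of inertia are
\[
K=\sum_k m_k|\dot q_k|^2,\qquad
U=\frac1\alpha\sum_{i<j}\frac{m_im_j}{r_{ij}^{\alpha}},\qquad
I=\sum_k m_k|q_k|^2 ,
\]
and the \emph{configurational measure} is $\mu=\alpha I^{\alpha/2}U$.

A motion is \emph{homographic} if its configuration changes only by rotation
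and scaling. In the plane, where $q_k\in\mathbb C$, this means
$q_k(t)=\lambda(t)q_k(t_0)$ with one complex function $\lambda$ for all $k$.
Neither operation changes $\mu$, so a homographic motion has constant $\mu$.
Saari \cite{SaariBook} proposed the converse.

\begin{conjecture}[Saari's homographic conjecture]
Every motion along which $\mu$ is constant is homographic.
\end{conjecture}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Fujiwara, Fukuda, Ozaki and Taniguchi \cite{FFOT}]
\label{main}
Let $\alpha=1$ or $\alpha=2$, and let $m_1,m_2,m_3$ be any positive masses.
Every planar motion of these three bodies with constant $\mu$ is homographic.
\end{theorem}

The idea is as follows. If the shape of the triangle changes while $\mu$ stays
constant, it runs along an algebraic curve at constant speed in a rescaled
time. This curve has a complex point at which two sides of the triangle
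vanish. There the force is more singular than the acceleration, so the factor
$I^{1-\alpha/2}$ that multiplies the force must vanish. For $\alpha=2$ this
factor is $1$. For $\alpha=1$ the energy integral prevents it from vanishing.

Section~\ref{sec:history} reviews earlier work and says which ideas come from
it. Section~\ref{sec:variables} derives one equation each for the speed, the
size and the shape. Section~\ref{sec:necessary} obtains a necessary condition
for a non-homographic motion with constant $\mu$, and
section~\ref{sec:proof} shows that the condition fails.
Section~\ref{sec:summary} contains a summary and an extension. Apart from
elementary facts, the only result we quote is the Newton--Puiseux theorem.

\section{Saari's conjectures and earlier proofs}
\label{sec:history}

\subsection{The original and the generalised conjecture}

Saari's first conjecture \cite{Saari1970} says that a Newtonian motion with
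constant $I$ is a relative equilibrium. For three bodies, McCord \cite{McCord}
settled the planar case with equal masses. Moeckel then treated general
masses, first in the plane with computer assistance \cite{Moeckel1} and then
in any dimension \cite{Moeckel2}. Recently Mitra and Cao \cite{MC} have
presented a proof for four equal masses in the plane.

The generalisation to other exponents is false for $\alpha=2$; see Roberts
\cite{Roberts}. For $\alpha\ne2$, the Lagrange--Jacobi identity shows that
constant $I$ implies constant $\mu$, so the question becomes a special case of
the homographic conjecture.

\subsection{The homographic conjecture}

The collinear problem was studied by Diacu, P\'erez-Chavela and Santoprete
\cite{DPS}. With Fujiwara, they proved the conjecture for large sets of
three-body initial conditions \cite{DFPS}. Fujiwara, Fukuda, Ozaki and
Taniguchi solved the planar three-body problem with equal masses for
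$\alpha=2$ \cite{FFOT1} and $\alpha=1$ \cite{FFOT2}, and then with general
masses \cite{FFOT}. Preprints of Tibboel \cite{Tibboel} announce the original
and the homographic conjecture for any number of bodies. We have not verified
those claims and make no use of them.

The proof in \cite{FFOT} is the closest to ours. It writes the curvature of a
level curve of $\mu$ through three differential invariants, and converts them
to bipolar coordinates. It then solves a quadratic or quartic system in series
at an unphysical point, and computes the leading terms of the resulting
condition and, for $\alpha=1$, of the energy. From \cite{FFOT} we take the
separation of size from shape, the use of a rescaled time, and the strategy of
seeking a contradiction at that unphysical point.

We reach the point by following a nonconstant distance to a zero, where a
second distance must vanish to keep the potential finite. Zhou \cite{Zhou}
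uses this device, together with a comparison of pole orders, in the circular
restricted problem. Complex zeros of distances also appear in
\cite{MC,Tibboel}. The simplification offered here is to count orders directly
in the equation of motion, so that no curvature formula is needed, and to
finish the Newtonian case with a logarithmic derivative.

\section{Dynamical variables and equations of motion}
\label{sec:variables}

\subsection{Notations}

A common factor in the masses only changes the unit of time, so we take
$m_1+m_2+m_3=1$. Then $I=\sum_{i<j}m_im_jr_{ij}^2$. For $f,g\in\mathbb C^3$
put $\langle f,g\rangle=\sum m_k\bar f_kg_k$. The energy $E=K/2-U$ and the
angular momentum $C=\operatorname{Im}\langle q,\dot q\rangle$ are constant.
The size of the triangle is $r=\sqrt I$, and a prime denotes the rescaled time
derivative
\[
f'=r^2\dot f .
\]

\subsection{Dynamical variables}

For $\{i,j,k\}=\{1,2,3\}$ let $X_k=r_{ij}^2/I$ and $c_k=m_im_j$. The
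definitions of $I$ and $\mu$ become
\begin{equation}
\label{level}
\sum_k c_kX_k=1,\qquad \sum_k c_kX_k^{-\alpha/2}=\mu .
\end{equation}
As in \cite{MM,FFOT}, we describe the shape by a ratio of two vectors:
\[
a=q_2-q_1,\qquad z=\frac{q_3-q_1}{q_2-q_1},\qquad w=\bar z .
\]
The motion is homographic exactly when $z$ is constant. We have $q=a\xi$,
where $\xi=(0,1,z)-(m_2+m_3z)(1,1,1)$. Hence $r^2=|a|^2N$, with
\[
N=\langle\xi,\xi\rangle=c_1(1-z)(1-w)+c_2zw+c_3 ,
\]
and
\begin{equation}
\label{sides}
(1-z)(1-w)=\frac{X_1}{X_3},\qquad zw=\frac{X_2}{X_3},\qquad N=\frac1{X_3}.
\end{equation}
Subscripts $z$ and $w$ will denote partial derivatives, with $z$ and $w$
regarded as independent.

\subsection{The equations of motion}

\paragraph{Speed.}
From $\dot q=(\dot a/a)q+a\dot z\,\xi_z$ and $\langle\xi,\xi_z\rangle=N_z$ we
get
\begin{equation}
\label{adot}
r\dot r+iC=\langle q,\dot q\rangle
=r^2\left(\frac{\dot a}{a}+\frac{N_z}{N}\dot z\right).
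\end{equation}
Let $v^2=IK-(r\dot r)^2-C^2$. This is the Gram determinant of $q$ and
$\dot q$, so it equals that of $a\xi$ and $a\dot z\,\xi_z$, namely
$|a|^4|\dot z|^2(NN_{zw}-N_zN_w)$. The last factor is
$c_1c_2+c_2c_3+c_3c_1=m_1m_2m_3$. Therefore
\begin{equation}
\label{speed}
m_1m_2m_3\,z'w'=v^2N^2 .
\end{equation}
Using $\dot K=2\dot U$ and the Lagrange--Jacobi identity
$\ddot I/2=K-\alpha U$, we find Saari's relation \cite{SaariBook}:
\[
\frac{d(v^2)}{dt}=\frac{d}{dt}\left(IK-\frac{\dot I^2}{4}\right)
=2I\dot U+\alpha\dot IU=\frac2\alpha\,r^{2-\alpha}\dot\mu .
\]
Thus $v^2$ is constant whenever $\mu$ is.

\paragraph{Size.}
Since $r\dot r=r'/r$ and $K=2E+2U$, the definition of $v^2$ can be written as
\begin{equation}
\label{size}
\left(\frac{r'}{r}\right)^2=2Er^2+\frac{2\mu}{\alpha}\,r^{2-\alpha}-C^2-v^2 .
\end{equation}

\paragraph{Shape.}
Differentiating $q_3=(1-z)q_1+zq_2$ twice and inserting \eqref{newton} gives
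\begin{equation}
\label{zddot}
a\ddot z+2\dot a\dot z=\ddot q_3-(1-z)\ddot q_1-z\ddot q_2=a\,r^{-\alpha-2}G,
\end{equation}
where
\begin{equation}
\label{force}
G=\frac{(1-z)(m_2+m_3z)}{X_1^{1+\alpha/2}}
-\frac{z\,(m_1+m_3(1-z))}{X_2^{1+\alpha/2}}
+\frac{m_1z-m_2(1-z)}{X_3^{1+\alpha/2}} .
\end{equation}
Multiply \eqref{zddot} by $r^4/a$, eliminate $\dot a/a$ by \eqref{adot}, and
use $z''=r^4\ddot z+2r^3\dot r\dot z$. The result is
\begin{equation}
\label{shape}
z''+2iCz'-2\frac{N_z}{N}\,(z')^2=r^{2-\alpha}G .
\end{equation}
All formulas of this section hold for any numbering of the bodies.

\section{A necessary condition for non-homographic motion}
\label{sec:necessary}

Let $\alpha=1$ or $2$, and suppose that a non-homographic motion has constant
$\mu$. By \eqref{speed}, the constant $v^2$ is not zero. If all $X_k$ were
constant, \eqref{sides} would fix $|z|$ and $|1-z|$, and hence $z$ by
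continuity. So one of them, say $x=X_1$, is not constant. Near an instant at
which $\dot x\ne0$, every quantity of section~\ref{sec:variables} is an
analytic function of $x$, defined near some value $x_0>0$.

\subsection{Algebraic functions and their orders}
\label{sec:orders}

Let $\A$ be the field of germs of meromorphic functions at $x_0$ that are
algebraic over $\mathbb C(x)$. A meromorphic germ that satisfies a nonzero
polynomial equation with coefficients in $\A$ is itself in $\A$.

The Newton--Puiseux theorem \cite[chapter IV, \S3]{Walker} states that the
formal series $\sum_{j\ge j_0}b_jx^{j/n}$, with $b_j\in\mathbb C$,
$j_0\in\mathbb Z$ and $n\ge1$, form an algebraically closed field. Hence $\A$
has an embedding in this field that extends the expansion of rational
functions at $x=0$. We fix one. In analytic terms, we continue all algebraic
functions along a common path from $x_0$ to $0$. If $P(x,f)=0$ is the minimal
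equation of $f\in\A$, then $df/dx=-P_x/P_f$ holds both for the germ and for
its series. So $\A$ is closed under $d/dx$, and the embedding respects this
derivative.

Let $\ord f$ be the lowest exponent in the series of $f$, with
$\ord0=\infty$, and write $f\to b$ if $\ord(f-b)>0$. Orders add in a product.
The order of a sum is at least the least order of its terms, with equality if
only one term has that order. Finally,
\begin{equation}
\label{derivative}
\ord\frac{df}{dx}\ge\ord f-1,\qquad\text{with equality if }\ord f\ne0 .
\end{equation}

\subsection{The shape at $x=0$}
\label{sec:point}

The positive functions $A=1-c_1x$ and $B=\mu-c_1x^{-\alpha/2}$ lie in $\A$.
Eliminating $X_3$ from \eqref{level} shows that $Y=\sqrt{X_2}$ satisfies
\begin{equation}
\label{polynomial}
(A-c_2Y^2)^{\alpha}(BY^{\alpha}-c_2)^2-c_3^{\alpha+2}Y^{2\alpha}=0 .
\end{equation}
The constant term $A^\alpha c_2^2$ of this polynomial is not zero, so
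$Y\in\A$. Hence all $X_k$ and their rational powers lie in $\A$. So do $z$ and
$w$, since \eqref{sides} determines their sum and product.

In the second equation of \eqref{level}, the term $c_1x^{-\alpha/2}$ has
negative order and must be cancelled by another term. Exchanging the labels
$2$ and $3$ if necessary, we therefore have $\ord X_2>0$. The first equation
then gives $X_3\to1/c_3$. So only $X_2$ takes part in the cancellation, and
\begin{equation}
\label{ordX}
\ord X_1=\ord X_2=1,\qquad \ord X_3=\ord N=0 .
\end{equation}

By \eqref{sides}, both $zw$ and $(1-z)(1-w)$ have order $1$. Thus $z+w\to1$
and $(z-w)^2\to1$, so that $(z,w)\to(0,1)$ or $(1,0)$. Exchanging the labels
$1$ and $2$, while keeping the same variable $x$, replaces $(z,w)$ by
$(1-z,1-w)$ and preserves \eqref{ordX}. We may therefore assume
$(z,w)\to(0,1)$. Then $w$ and $1-z$ have order $0$, and consequently
\begin{equation}
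\label{ordz}
\ord z=\ord(1-w)=1 .
\end{equation}

\subsection{The necessary condition}

By \eqref{derivative} and \eqref{ordz}, both $dz/dx$ and $dw/dx$ have order
$0$. Equation \eqref{speed} reads
\[
m_1m_2m_3\,\frac{dz}{dx}\,\frac{dw}{dx}\,(x')^2=v^2N^2,\qquad v^2\ne0,
\]
so $x'\in\A$ and $\ord x'=0$. Since $f'=x'\,df/dx$, every $f\in\A$ has
$f'\in\A$ and
\begin{equation}
\label{prime}
\ord f'\ge\ord f-1,\qquad\text{with equality if }\ord f\ne0 .
\end{equation}

We now compare the two sides of \eqref{shape}. We have $\ord z'=0$,
$\ord z''\ge-1$ and $\ord(N_z/N)\ge0$. Hence the left-hand side lies in $\A$
and has order at least $-1$. In \eqref{force}, the first numerator tends to
$m_2\ne0$, so the first term has order $-1-\alpha/2$. The second term has
order $-\alpha/2$, because of its factor $z$, and the third has order $0$.
Hence $\ord G=-1-\alpha/2$, and in particular $G\ne0$. Dividing \eqref{shape}
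by $G$ yields the necessary condition
\begin{equation}
\label{condition}
r^{2-\alpha}\in\A,\qquad \ord r^{2-\alpha}\ge\frac\alpha2>0 .
\end{equation}

\section{Proof of the theorem}
\label{sec:proof}

\subsection{The strong force potential}

For $\alpha=2$ we have $r^{2-\alpha}=1$, which has order $0$. This contradicts
\eqref{condition}.

\subsection{The Newton potential}
\label{sec:newton}

For $\alpha=1$, condition \eqref{condition} says that $r\in\A$ and
$\ord r>0$. By \eqref{prime}, $\ord(r'/r)=-1$. So the left-hand side of
\eqref{size} has order $-2$, whereas the right-hand side has order at least
$0$. This is again a contradiction.

In both cases a non-homographic motion with constant $\mu$ cannot exist, and
theorem~\ref{main} is proved.

\section{Summary and discussion}
\label{sec:summary}

We assumed that the shape changes at constant $\mu$ and followed a normalised
side to a complex zero. The speed equation \eqref{speed} showed that a
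derivative in the rescaled time lowers orders by at most one. The shape
equation \eqref{shape} then forced $r^{2-\alpha}$ to vanish. This is
impossible for $\alpha=2$, and the size equation \eqref{size} excludes it for
$\alpha=1$. No masses and no values of $E$, $C$ or $\mu$ needed separate
treatment.

We close with two comments. First, theorem~\ref{main} holds for every rational
$\alpha=p/n$ with $0<\alpha\le2$, where $p$ and $n$ are positive integers. In
section~\ref{sec:point}, take $Y=X_2^{1/(2n)}$ and replace \eqref{polynomial}
by
\[
(A-c_2Y^{2n})^{p}(BY^{p}-c_2)^{2n}-c_3^{p+2n}Y^{2pn}=0 ,
\]
whose constant term is again nonzero. The rest of section~\ref{sec:necessary}
is unchanged. For $\alpha<2$, condition \eqref{condition} gives $r\in\A$ and
$\ord r>0$, because $2-\alpha$ is a positive rational number. The argument of
section~\ref{sec:newton} then applies word for word.

Second, the argument does not reach irrational exponents, for which the curve
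\eqref{level} need not be algebraic. Nor does it cover spatial motions, for
which the derivation of \eqref{speed} and \eqref{shape} does not apply.

\end{document}
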